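# Roton peak and pair coherence in the attractive Fermi-Hubbard model without long-range order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The area of the roton peak at $\mathbf q=[\pi,\pi]$ has been proposed as a measure of the pairing gap. The known justification beyond the random phase approximation (RPA) needs long-range order and an exact pseudospin symmetry. The first is absent in two dimensions at any nonzero temperature, and the second is broken by a trap. We prove a lower bound on the broadened line shape that needs neither. At resolution $\delta$, the peak area is bounded below by the equal-time pair coherence over a distance $1/\delta$, up to logarithms. The bound holds at every interaction strength and allows finite temperature, spin-orbit coupling (SOC), a Zeeman field, a smooth trap and weak next-nearest-neighbor hopping. If pair correlations decay as $r^{-\alpha}$ with $\alpha<1$, the peak height diverges at least as $\delta^{\alpha-1}$, up to logarithms. In an ordered state the bound attains the RPA coefficient.

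## I. Introduction

The pairing gap is a basic property of a Fermi superfluid, but it is hard to extract when the band structure is complicated. Two-photon Bragg spectroscopy offers a route to it through the density dynamical structure factor [1–3]. On a square optical lattice this function contains a phonon and a roton near $\mathbf Q=[\pi,\pi]$ [4].

Zhao, Yuan, Ma and Zou found within the RPA that the area of the roton peak in the doped attractive Hubbard model scales with $\Delta^2$, where $\Delta$ is the pairing order parameter [5]. They conjectured that this persists at strong coupling and asked for a test beyond the RPA. Later RPA studies included SOC [6] and pairing at finite momentum [7].

The closest exact results come from $\eta$ pairing [8]. Zhang showed that pseudospin symmetry produces a sharp mode at $\mathbf Q$ [9]. Demler, Zhang, Bulut and Scalapino showed that, in an ordered ground state at density $n<1$, this mode contributes the weight

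$$
A_\eta=\frac{4\Delta^2}{U^2(1-n)} \tag{1}
$$

to the density response at any coupling, and that the RPA reproduces it [10]. The mode is an example of a gapped Goldstone boson [11]. Related bounds of Mazur type are known for exact dynamical symmetries [12] and for approximately conserved operators [13].

These results do not explain the peak in the setting of Ref. [5], which is two-dimensional and at $T>0$. There the exact $\Delta$ vanishes [14], and so does Eq. (1). Equation (1) also does not apply in a trap. Yet simulations on an $8\times8$ lattice show the peak emerging once pair correlations extend across the sample [10].

In this paper we prove an inequality between the exact spectrum and the exact pair correlations that covers these cases. The idea is to create an $\eta$ pair in one region and to remove a slowly evolving pair from a second, distant region, which serves as a phase reference. Products of slow operators were used by Prosen to bound diffusion constants [15]. Our use of frequency filters to turn commutator bounds into correlation bounds follows Hastings and Koma [16].

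This paper is organized as follows. Section II defines the model, and Sec. III states and proves the bound. Sections IV and V apply it to states without and with long-range order. Section VI summarizes the results and their limits. The locality estimates are proved in the Appendix.

## II. Model and Hamiltonian

Let $\Lambda$ be a $d$-dimensional cubic box or a torus of even side, with distances measured in the maximum norm, and let $\mathbf Q=[\pi,\dots,\pi]$. We consider

$$
H=\sum_{x\ne y}\hat c_x^\dagger t_{xy}\hat c_y-U\sum_x\left(n_{x\uparrow}-\tfrac12\right)\left(n_{x\downarrow}-\tfrac12\right)-\sum_x\left(\mu_xn_x+\mathbf h_x\cdot\mathbf S_x\right). \tag{2}
$$

Here $\hat c_x$ is a two-component spinor, and $\mu_x$ is the local chemical potential measured from half filling. The $2\times2$ matrices $t_{xy}=t_{yx}^\dagger$ have range $r_0$ and are time-reversal invariant, $\sigma_yt_{xy}^*\sigma_y=t_{xy}$. This includes Rashba SOC.

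Averages are taken with Gibbs weights $p_m$ on the eigenstates $E_m$ of $H$, at a temperature $T=1/\beta\le T_0$. At $T=0$ any mixture of ground states is allowed.

Let $P_x=\hat c_{x\downarrow}\hat c_{x\uparrow}$. Then $[P_x,P_x^\dagger]=1-n_x$ and $[n_x,P_x^\dagger]=2P_x^\dagger$. The interaction and Zeeman terms commute with $P_x^\dagger$. For any coefficients $w_x$,

$$
\Big[H,\sum_xw_xP_x^\dagger\Big]=\sum_{\{x,y\}}(w_x+w_y)\sum_{\sigma\sigma'}\hat c^\dagger_{x\sigma}(t_{xy}\,i\sigma_y)_{\sigma\sigma'}\hat c^\dagger_{y\sigma'}-2\sum_x\mu_xw_xP_x^\dagger. \tag{3}
$$

Indeed, the two ends of a bond contribute $w_yt_{xy}i\sigma_y$ and $w_xi\sigma_yt^*_{xy}$, and time reversal makes the two matrices equal. For $w_x=e^{i\mathbf Q\cdot x}$, the bonds between opposite sublattices cancel. This is the $\eta$ symmetry [8], whose extension to SOC is known [17].

We use Eq. (3) only locally. Fix a frequency $\omega_*>0$. For small $\gamma>0$, set

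$$
s=\lceil\gamma^{-1}\ln^3(1/\gamma)\rceil .
$$

A *cell* $j$ consists of:

- an envelope $0\le f_j\le1$, whose support $A_j$ has $V_j$ sites;
- a reference operator $Y_j$, even in the fermions and supported in a set $B_j$, with $\|Y_j\|\le1$;
- a frequency $\omega_j\ge\omega_*$.

A family of cells is *admissible* if the following conditions hold.

1. All the sets $A_j,B_j$ are at mutual distance at least $s$, and each $A_j\cup B_j$ has diameter at most $\gamma^{-3}$.
2. $|f_j(x)-f_j(y)|\le\gamma$ whenever $|x-y|\le r_0$.
3. $|\omega_j+2\mu_x|\le\gamma$ on $A_j$, and $\|t_{xy}\|\le\gamma$ when $x$ and $y$ lie on the same sublattice.

For a transferred momentum $\mathbf q=\mathbf Q-\mathbf K$, define

$$
\bar P_j=\frac1{V_j}\sum_xf_j(x)e^{-i\mathbf K\cdot x}P_x,\qquad m_j=\frac1{V_j}\sum_xf_j(x)^2(1-n_x). \tag{4}
$$

The bound involves only the equal-time quantities

$$
\Phi_j=\langle\bar P_j^\dagger Y_j\rangle,\qquad G_j=\langle Y_j^\dagger Y_j\rangle,\qquad D_j=\min\Big\{G_j,\ |\langle m_j\rangle|G_j+C\sqrt{G_j\operatorname{Var}m_j}\Big\}. \tag{5}
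$$

The positive constants $C,c$ depend only on $d,r_0,\omega_*,T_0$ and an upper bound on the couplings in Eq. (2). A quantity is *negligible* if it is $O(\gamma^k)$ for every $k$, with the same uniformity. We write $\nu$ for a positive negligible quantity and $\simeq$ for equality up to one. In particular, no estimate depends on the size of $\Lambda$.

## III. Dynamical structure factor and its lower bound

With $\rho_{\mathbf q}=\sum_xe^{i\mathbf q\cdot x}n_x$, we use the convention of Ref. [5],

$$
S(\mathbf q,\omega)=-\frac1\pi\operatorname{Im}\chi(\mathbf q,\omega)=\frac1{|\Lambda|}\sum_{m,n}(p_m-p_n)\,|\langle n|\rho_{\mathbf q}|m\rangle|^2\,\delta(\omega-E_n+E_m). \tag{6}
$$

The spectrum at resolution $\delta$ is

$$
S_\delta(\mathbf q,\omega)=\int_{\omega'\ge\omega_*/4}L_\delta(\omega-\omega')S(\mathbf q,\omega')\,d\omega',\qquad L_\delta(\omega)=\frac{\delta/\pi}{\omega^2+\delta^2}. \tag{7}
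$$

The cutoff ensures that low-frequency weight cannot account for the bound.

**Theorem.** *For sufficiently small $\gamma$, every admissible family of cells, every $\mathbf q$ and $\omega$, and every $\delta\ge\gamma$,*

$$
S_\delta(\mathbf q,\omega)\ \ge\ \frac1{|\Lambda|}\sum_jZ_j\,L_\delta(\omega-\omega_j), \tag{8}
$$

*where, with $(x)_+=\max(x,0)$,*

$$
Z_j=4V_j\left[\frac{\big(|\Phi_j|-C\gamma\sqrt{G_j}-\nu\big)_+}{\sqrt{D_j}+C(\sqrt\gamma+\gamma/\delta)\sqrt{G_j}+\nu}\right]^2. \tag{9}
$$

The rest of this section is the proof.

### A. Trial operator

Let $\mathcal LX=[H,X]$. The operator $h(\mathcal L)X$ has matrix elements $h(E_n-E_m)X_{nm}$. We call the differences $E_n-E_m$ with $X_{nm}\ne0$ the frequencies of $X$. They add when operators are multiplied.

Besides the operator norm, we use $\|X\|_2^2=\langle X^\dagger X\rangle$ and the positive semidefinite form

$$
(X,X')=\sum_{E_n>E_m}(p_m-p_n)X_{nm}^*X'_{nm},\qquad\|X\|_*^2=(X,X)\le\|X\|_2^2. \tag{10}
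$$

If $X'$ has only positive frequencies, then $(X,X')=\langle[X^\dagger,X']\rangle$.

Let $b(\omega)=(1-e^{-\beta\omega})^{-1}$, which is the step function at $T=0$. If $X$ has no zero-frequency part, detailed balance gives

$$
\langle X'X\rangle=\langle[X',b(\mathcal L)X]\rangle. \tag{11}
$$

Fix two smooth, compactly supported functions with values in $[0,1]$, as specified in the Appendix. The function $\theta$ vanishes below $\omega_*/2$ and equals one on a fixed interval containing every $\omega_j$. The function $\varphi$ equals one on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$.

For one cell, dropping its index except on $\omega_j$, put

$$
\eta^\dagger=\sum_xf(x)e^{i\mathbf Q\cdot x}P_x^\dagger,\qquad r=(\mathcal L-\omega_j)\eta^\dagger .
$$

By Eq. (3) and conditions 2 and 3, $r$ is a sum of at most $CV$ local terms, each of norm at most $C\gamma$. Define

$$
a^\dagger=\theta(\mathcal L)\eta^\dagger,\qquad\tilde r=\theta(\mathcal L)r,\qquad\tilde Y=\varphi(\mathcal L/\gamma)Y .
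$$

The trial operator and its detuning are

$$
W=a^\dagger\tilde Y,\qquad R=(\mathcal L-\omega_j)W=\tilde r\tilde Y+a^\dagger\mathcal L\tilde Y. \tag{12}
$$

Both have frequencies above $\omega_*/4$. Moreover, $\|\tilde Y\|\le C$, $\|\tilde Y\|_2^2\le G$ and $\|\mathcal L\tilde Y\|_2^2\le\gamma^2G$.

The Appendix proves two further facts. First, the filtered operators used below remain localized near their original sets, so commutators between operators belonging to different sets are negligible in norm. Second,

$$
\begin{aligned}
\big\|[\rho_{\mathbf q}^\dagger,a^\dagger]-2V\bar P^\dagger\big\|&\le C\gamma V,\\
\big\|[a,b(\mathcal L)a^\dagger]-b(\omega_j)Vm\big\|&\le C\gamma V,\\
\big\|[\tilde r^\dagger,b(\mathcal L)\tilde r]\big\|&\le C\gamma^2V.
\end{aligned} \tag{13}
$$

### B. Overlap with the density

We have

$$
(\rho_{\mathbf q},W)=\langle[\rho_{\mathbf q}^\dagger,a^\dagger]\tilde Y\rangle+\langle a^\dagger X'\rangle,\qquad X'=[\rho_{\mathbf q}^\dagger,\tilde Y].
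$$

The operator $X'$ is localized at $B$. By Eq. (11),

$$
\langle a^\dagger X'\rangle\simeq\langle X'a^\dagger\rangle=\langle[X',b(\mathcal L)a^\dagger]\rangle\simeq0 .
$$

By Eq. (13), the first term equals $2V\langle\bar P^\dagger\tilde Y\rangle+O(\gamma V\sqrt G)$.

The filter on $Y$ can now be removed. Set $u(\omega)=b(\omega)[1-\varphi(\omega/\gamma)]/\omega^2$. Equation (11) gives

$$
\langle\bar P^\dagger(Y-\tilde Y)\rangle=\langle[\bar P^\dagger,u(\mathcal L)\mathcal L^2Y]\rangle\simeq0,
$$

because $u(\mathcal L)\mathcal L^2Y$ is localized at $B$. In words, coherence over a distance $s$ is carried by frequencies below $\gamma$. Hence

$$
|(\rho_{\mathbf q},W)|\ge2V\big(|\Phi|-C\gamma\sqrt G-\nu\big). \tag{14}
$$

### C. Norm and detuning

Let $O$ be $a^\dagger$ or $\tilde r$, and let $X$ be $\tilde Y$ or $\mathcal L\tilde Y$. We commute $O$ past $X$, apply Eq. (11), and use locality again:

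$$
\|OX\|_2^2\simeq\langle X^\dagger O^\dagger XO\rangle=\langle[X^\dagger O^\dagger X,b(\mathcal L)O]\rangle\simeq\langle X^\dagger[O^\dagger,b(\mathcal L)O]X\rangle. \tag{15}
$$

This step controls a four-operator average without assuming that correlations decay. With Eqs. (12) and (13), it yields

$$
\|W\|_2^2\le b(\omega_j)V\langle\tilde Y^\dagger m\tilde Y\rangle+C\gamma VG+\nu,\qquad\|R\|_2^2\le C\gamma^2VG+\nu .
$$

Since $\|m\|\le1$, we have $\langle\tilde Y^\dagger m\tilde Y\rangle\le G$. Also,

$$
\|(m-\langle m\rangle)\tilde Y\|_2\simeq\|\tilde Y(m-\langle m\rangle)\|_2\le C\sqrt{\operatorname{Var}m}.
$$

The Cauchy-Schwarz inequality then gives $\langle\tilde Y^\dagger m\tilde Y\rangle\le D+\nu$.

For $\omega\ge\omega_*/4$, uniformly in $\beta$,

$$
1-e^{-\beta\omega}\le1/b(\omega_j)+C|\omega-\omega_j| .
$$

Therefore $\|W\|_*^2\le\|W\|_2^2/b(\omega_j)+C\|W\|_2\|R\|_2$. The thermal factor cancels, and we obtain

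$$
\|W\|_*^2\le V(D+C\gamma G)+\nu,\qquad\|R\|_*^2\le C\gamma^2VG+\nu. \tag{16}
$$

### D. Sum over cells

Let $\mathcal M=1+i(\mathcal L-\omega)/\delta$. For any $X$ with frequencies above $\omega_*/4$, completing the square in Eq. (10) gives

$$
\pi\delta|\Lambda|\,S_\delta(\mathbf q,\omega)\ge2\operatorname{Re}(\rho_{\mathbf q},X)-\|\mathcal MX\|_*^2. \tag{17}
$$

Choose $X=\sum_j\lambda_jW_j/z_j$, where $z_j=1+i(\omega_j-\omega)/\delta$. Then

$$
\mathcal MX=\sum_j\lambda_jW_j',\qquad W_j'=W_j+\frac{iR_j}{\delta z_j}.
$$

Since $|z_j|\ge1$ and $\delta\ge\gamma$, the operator $W_j'$ is localized at $A_j\cup B_j$. The cross terms $(W_i',W_j')=\langle[W_i'^\dagger,W_j']\rangle$ are commutators between different cells. Their absolute sum over $i\ne j$ is negligible by the Appendix. Thus

$$
\|\mathcal MX\|_*^2\le\sum_j|\lambda_j|^2\Gamma_j,\qquad\Gamma_j=\big(\|W_j\|_*+\|R_j\|_*/\delta\big)^2+\nu .
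$$

Optimizing over each $\lambda_j$ turns the right side of Eq. (17) into at least

$$
\sum_j\frac{|(\rho_{\mathbf q},W_j)|^2}{|z_j|^2\,\Gamma_j}.
$$

Finally, $|z_j|^{-2}=\pi\delta L_\delta(\omega-\omega_j)$. Equations (14) and (16) give Eqs. (8) and (9). ∎

## IV. Results without long-range order

In this section and in Sec. V A, the couplings are uniform, $\mu<0$, and hopping connects only opposite sublattices. We put $\omega_j=\omega_*=\omega_0=2|\mu|$ and define the peak area at resolution $\delta$ as

$$
A_\delta(\mathbf q)=\pi\delta\,S_\delta(\mathbf q,\omega_0).
$$

For an isolated sharp line, this is its weight.

Thermodynamic limits are taken along translation-invariant states on tori, before $\delta\to0$. The $f$-sum rule bounds the total mass in Eq. (7), so the spectra and correlations converge along a subsequence. The theorem passes to this limit.

### A. Divergence of the roton peak

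**Corollary 1.** *Let $0\le\alpha<\min(d,2)$ and $s=\lceil\delta^{-1}\ln^3(1/\delta)\rceil$, and let $\Lambda$ have side at least $4s$. Suppose that, for fixed $g_1,g_2>0$,*

$$
\begin{aligned}
|\langle P_x^\dagger P_y\rangle|&\le g_2(1+|x-y|)^{-\alpha}&&\text{for }|x-y|\le3s,\\
\operatorname{Re}\langle P_x^\dagger P_y\rangle&\ge g_1|x-y|^{-\alpha}&&\text{for }s\le|x-y|\le3s.
\end{aligned}
$$

*Then, for small $\delta$,*

$$
S_\delta(\mathbf Q,\omega_0)\ge c'\,\frac{\delta^{\alpha-1}}{\ln^{3\alpha}(1/\delta)}, \tag{18}
$$

*where $c'>0$ and the threshold for $\delta$ also depend on $g_1,g_2,\alpha$.*

*Proof.* Take $\gamma=\delta$ and pack $\Lambda$ with blocks of side $4s$. In each block place two cubes $A$ and $B$ of side $s$, displaced by $2s$ along one axis. Choose

$$
f(x)=\min\{1,\gamma\operatorname{dist}(x,A^c)/r_0\},\qquad Y=s^{-d}\sum_{y\in B}P_y .
$$

This family is admissible, and the sets $A_j$ occupy at least a fraction $8^{-d}$ of $\Lambda$. Since $\gamma s\to\infty$, $f=1$ on at least half of $A$. Hence $|\Phi|\ge\frac12g_1(3s)^{-\alpha}$.

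Because $\alpha<d$, we have $D\le G=O(s^{-\alpha})$. Because $\alpha<2$, we have $\gamma\sqrt G+\nu=o(s^{-\alpha})$. Thus $Z_j/V_j$ is at least a constant times $s^{-\alpha}$, and Eq. (8) gives Eq. (18). ∎

As a lower bound, the area law of Ref. [5] therefore survives when $\Delta=0$. The role of $\Delta^2/U^2$ is taken by the pair correlation at the distance $s$ selected by the resolution.

In the Berezinskii-Kosterlitz-Thouless (BKT) phase of the square-lattice model [18], the accepted decay law has $\alpha\le1/4$. The peak height then diverges at least as $[\delta\ln(1/\delta)]^{-3/4}$, although Eq. (1) gives zero. In the ground state of the doped attractive chain, the accepted exponent is $\alpha=1/K_\rho<1$, with $K_\rho$ the Luttinger parameter [19]. The peak again diverges. These decay laws are inputs here.

The hypotheses concern only distances up to $3s$. The corollary therefore also applies above the transition, as long as the power law extends that far.

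### B. Pair coherence from a measured line shape

The theorem can also be read backward, with no assumed form for the correlations. Let

$$
f_\ell(x)=\prod_{i=1}^d(1-|x_i|/\ell)_+,\qquad P^{(\ell)}=\ell^{-d}\sum_xf_\ell(x)P_x,\qquad F(\ell)=\langle P^{(\ell)\dagger}P^{(\ell)}\rangle .
$$

Then $U^2F(\ell)$ is the mean square of the pairing field averaged over the length $\ell$.

**Corollary 2.** *In the thermodynamic limit, suppose that $A_\delta(\mathbf Q)=O(\delta^\alpha)$, with $0<\alpha<d$ and $\alpha\le2$. Then there is an integer $M$ such that $F(\ell)=O(\ell^{-\alpha}\ln^{3\alpha}\ell)$ along $\ell=M,M^2,\dots$*

*Proof.* Linear interpolation writes $P^{(M\ell)}$ as a convex combination of the translates of $P^{(\ell)}$ by $k\ell$, with $k\in\mathbb Z^d$ and weights $f_M(k)/M^d\le M^{-d}$. In $F(M\ell)$, the pairs with $|k-k'|\le2$ contribute at most $(5/M)^dF(\ell)$.

Every other pair has supports at distance at least $\ell$. Use one member as the envelope and the other as the reference operator, and repeat this cell with period $(2M+3)\ell$. For large $\ell$, the family is admissible with $\gamma=\delta=\ell^{-1}\ln^3\ell$. The theorem bounds the correlation of the pair by

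$$
C_M\big(\sqrt{A_\delta}+\gamma\big)\sqrt{F(\ell)}+\nu .
$$

The arithmetic-geometric mean inequality now gives

$$
F(M\ell)\le2(5/M)^dF(\ell)+C_M'(A_\delta+\gamma^2). \tag{19}
$$

Choose $M$ so that $2(5/M)^d\le M^{-\alpha}/2$. Then $x_k=M^{k\alpha}F(M^k)$ obeys $x_{k+1}\le x_k/2+O(k^{3\alpha})$. It follows that $x_k=O(k^{3\alpha})$. ∎

A line whose height stays bounded as $\delta\to0$ corresponds to $\alpha=1$. In $d\ge2$, such a line rules out both long-range and BKT order of on-site pairs at zero momentum.

## V. Results with long-range order

### A. Peak area and pair momentum

In the thermodynamic limit, $\langle P_x^\dagger P_y\rangle=\int e^{-i\mathbf k\cdot(x-y)}\,d\mathcal N(\mathbf k)$ for a positive measure $\mathcal N$, the pair momentum distribution. We define the order parameter at momentum $\mathbf K$ by $\Delta_{\mathbf K}^2=U^2\mathcal N(\{\mathbf K\})$.

**Corollary 3.** *Suppose that $n<1$ and that the variance of the density averaged over a cube tends to zero as the cube grows. Then $S(\mathbf Q-\mathbf K,\omega)$ has a sharp line at $\omega_0$ with weight*

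$$
\lim_{\delta\to0}A_\delta(\mathbf Q-\mathbf K)\ge\frac{4\Delta_{\mathbf K}^2}{U^2(1-n)}. \tag{20}
$$

*Proof.* We may assume $\psi^2=\mathcal N(\{\mathbf K\})>0$. Take $\gamma=\delta^2$. Arrange cubes $A_j$ of side $s^2$ with period $s^2+3s$, and put cubes $B_j$ of side $s$ in the middle of the corridors between them. Use the envelope of Corollary 1 and $Y=s^{-d}\sum_{y\in B}e^{-i\mathbf K\cdot y}P_y$. The fraction of sites on which some $f_j$ equals one tends to one.

Both $\Phi$ and $G$ are integrals against $\mathcal N$ of functions bounded by one. These functions tend to one at $\mathbf K$ and to zero elsewhere, so $\Phi,G\to\psi^2$. The assumption on the density gives $D\to(1-n)\psi^2$. Hence $Z_j/V_j\to4\psi^2/(1-n)$. By dominated convergence, $\lim_{\delta\to0}A_\delta$ is the weight at $\omega_0$. ∎

For $\mathbf K=0$ and $T=0$, this recovers Eq. (1). The leading coefficient of the theorem is thus the one attained by the RPA. Equation (20) also holds at $T>0$ and with SOC and a Zeeman field, the setting of Ref. [6].

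For $\mathbf K\ne0$, a sharp line appears at a momentum displaced from $\mathbf Q$ by exactly the pair momentum. Its frequency remains $2|\mu|$. This gives an exact counterpart, at finite doping, of the RPA proposal made at half filling in Ref. [7].

### B. Trap and next-nearest-neighbor hopping

In a trap the global $\eta$ symmetry is lost, but condition 3 only requires $\mu_x$ to vary by $O(\gamma)$ across a cell. The cells of Corollary 3 are therefore admissible when $s^2|\nabla\mu|\le c\gamma$.

Suppose that the cloud is locally ordered, in the sense that $|\Phi_j|$ and $G_j$ approach $\Delta(x)^2/U^2$, and $D_j/G_j$ approaches $1-n(x)$. For $\gamma\ll\delta$, the right side of Eq. (8) becomes a Riemann sum for

$$
\frac1{|\Lambda|}\int_{-2\mu(x)\ge\omega_*}d^dx\;\frac{4\Delta(x)^2}{U^2[1-n(x)]}\,L_\delta\big(\omega+2\mu(x)\big). \tag{21}
$$

The local-density spectrum is then an asymptotic lower bound on the exact spectrum at every frequency.

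A small same-sublattice hopping $t'$ is covered by taking $\gamma=|t'|$. For $\delta=M|t'|$ and the same local order, Eq. (9) retains a fraction $1-O(1/M)-o(1)$ of the area in Eq. (1) as $t'\to0$. The weight of the $\eta$ line is therefore spread over a width of at most order $|t'|$.

## VI. Summary

We have bounded the roton line shape of the attractive Hubbard model from below by equal-time pair correlations, at every interaction strength. The bound requires neither symmetry breaking nor exact pseudospin symmetry. It has three main consequences. First, algebraic pair order with exponent below one forces a divergent peak where the earlier formula gives zero weight. Second, a measured line shape limits the pair coherence without any assumed decay law. Third, in ordered states the coefficient $4/[U^2(1-n)]$ persists as a lower bound with temperature, SOC, a Zeeman field, finite pair momentum and a smooth trap.

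The result is one-sided. We have not excluded additional weight at $\omega_0$, which Ref. [10] assumes to be absent. Equality in the area law, and the sharpness of the exponent in Eq. (18), therefore remain unproved. The constants are not optimized and are not uniform as $\omega_0\to0$. As in Ref. [5], $\Delta$ denotes the order parameter, which beyond mean-field theory need not equal the single-particle threshold.

## VII. Appendix

### 1. Filters

Write $h(\omega)=\int\hat h(\tau)e^{i\omega\tau}d\tau$. Then

$$
h(\mathcal L)X=\int\hat h(\tau)X(\tau)\,d\tau,\qquad X(\tau)=e^{iH\tau}Xe^{-iH\tau}.
$$

We choose $\theta$ and $\varphi$ in the Gevrey class of order two, so their $k$th derivatives are bounded by $C^{k+1}(k!)^2$.

On the disc $|z-\omega|\le|\omega|/2$ we have $|b(z)|\le1+2T/|\omega|$. Cauchy's estimate shows that $b\theta$ obeys the same Gevrey bound, uniformly for $T\le T_0$. It also shows that

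$$
|u^{(k)}(\omega)|\le C^{k+1}(k!)^2(1+T/\gamma)\,\gamma^{-k}\omega^{-2}
$$

on the support $|\omega|\ge\gamma/2$ of $u$. Integrating by parts $k$ times and optimizing over $k$ gives, for a fixed power $p$,

$$
\begin{aligned}
|\hat h(\tau)|&\le Ce^{-c\sqrt{|\tau|}}&&\text{for }h=\theta,\ b\theta,\ \varphi,\\
|\hat h(\tau)|&\le\gamma^{-p}e^{-c\sqrt{\gamma|\tau|}}&&\text{for }h=\varphi(\omega/\gamma),\ \omega\varphi(\omega/\gamma),\ u.
\end{aligned} \tag{A1}
$$

In particular, $\|\tilde Y\|\le\int|\hat\varphi|\le C$.

### 2. Localization

We use the Lieb-Robinson bound for bounded, finite-range, even fermionic interactions [20]. If $X$ is even and supported in $A$, then $X(\tau)$ differs in norm from an even operator supported within distance $l$ of $A$ by at most

$$
C\|X\|\,|A|\,e^{v|\tau|-l}, \tag{A2}
$$

where $v$ does not depend on $\Lambda$. Even operators with disjoint supports commute.

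Let $A$ have at most $\gamma^{-p}$ sites. We call $X$ *localized at* $A$ if $\|X\|\le\gamma^{-p}$ and, for every $l\ge0$, there is an even $X_l$ supported within distance $l$ of $A$ such that

$$
\|X-X_l\|\le\gamma^{-p}e^{-c\sqrt{\gamma l}}. \tag{A3}
$$

The constants $p$ and $c$ may change in each of the finitely many operations below.

- **Adjoints, sums and products** preserve localization, with the union of the sets.
- **Commutation with $H$ or $\rho_{\mathbf q}^\dagger$** preserves it. Write $X=X_0+\sum_l(X_{l+1}-X_l)$. The $l$th term meets at most $C|A|(1+l)^d$ local terms, and Eq. (A3) absorbs this factor.
- **The filters in Eq. (A1)** preserve it. Replace $X$ by $X_{l/2}$, and use Eq. (A2) with distance $l/2$ for $|\tau|\le l/(4v)$. The remaining times contribute at most $\gamma^{-p'}e^{-c'\sqrt{\gamma l}}$.

This covers every operator called localized in Sec. III.

If two operators are localized at sets a distance $l\ge s$ apart, truncate both at $l/3$. Their commutator has norm at most $\gamma^{-p}e^{-c\sqrt{\gamma l}}$. At most $C(l+\gamma^{-3})^d$ cells lie within distance $l$ of a given cell. Since $\sqrt{\gamma s}\ge\ln^{3/2}(1/\gamma)$, the commutator is negligible, even after summation over all the other cells.

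### 3. Proof of Eq. (13)

Let $X$ and $X'$ be sums of even finite-range terms, with a bounded number of terms at each site. Suppose the terms have norms at most $\xi$ and $\xi'$, and that $X$ has at most $CV$ terms. Summing the Lieb-Robinson bound over the terms of $X'$ gives

$$
\|[X(\tau),X'(\tau')]\|\le CV\xi\xi'\,(1+|\tau-\tau'|)^d. \tag{A4}
$$

Integrating the equation of motion of $\eta^\dagger$ gives, for $h=\theta$ or $b\theta$,

$$
h(\mathcal L)\eta^\dagger=h(\omega_j)\eta^\dagger+i\int d\tau\,\hat h(\tau)\int_0^\tau d\tau'\,e^{i\omega_j(\tau-\tau')}r(\tau'). \tag{A5}
$$

The first term produces the exact commutators

$$
[\rho_{\mathbf q}^\dagger,\eta^\dagger]=2V\bar P^\dagger,\qquad[\eta,\eta^\dagger]=Vm .
$$

Every other contribution to the first two lines of Eq. (13) contains $r$ or $r^\dagger$, for which $\xi\le C\gamma$. Equations (A1) and (A4) bound these contributions by $C\gamma V$. In the third line both factors are filtered versions of $r$ or $r^\dagger$, which gives $C\gamma^2V$. ∎
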